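\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{nota}[prop]{Notation}
\newtheorem{const}[prop]{Construction}
\newtheorem{ques}[prop]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\hh}{\mathrm{HH}}
\newcommand{\db}{\mathrm{D}^b}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
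\newcommand{\dfr}{\mathfrak{d}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\wfr}{\mathfrak{w}}

\title{Non-geometric deformations of derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We use the Hodge--Riemann relations to study which first order deformations of the derived category of a smooth complex projective variety $X$ are induced by deformations of another smooth projective variety $Y$. We prove that for every fully faithful functor $\db(X)\to\db(Y)$ the cokernel of $H^1(Y,T_Y)\to\hh^2(X)$ has dimension at least $h^{0,2}(X)$. When this number is nonzero, a very general class in $\hh^2(X)$ is not induced from any $Y$. This answers negatively the infinitesimal version of Orlov's geometricity question, posed by Belmans and Raedschelders.
\end{abstract}

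\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over $\C$. By work of Lowen--Van den Bergh \cite{LV} and of Toda \cite{To}, the first order deformations of the category of coherent sheaves on $X$ are parametrized by the Hochschild cohomology group
$$\hh^2(X)\simeq H^2(X,\ocal_X)\oplus H^1(X,T_X)\oplus H^0(X,\wedge^2T_X).$$
Only the middle summand comes from deformations of the variety $X$. The other two, which describe gerby and noncommutative deformations, may nevertheless come from deformations of another variety whose derived category contains $\db(X)$.
\medskip

\textbf{Geometric realizations.} In \cite[Question 4.4]{Or16} Orlov asked whether every smooth and proper dg-category embeds in the derived category of a smooth projective variety. Deformations of $\db(X)$ are a natural test case. Orlov embedded noncommutative projective planes in deformations of the Hilbert square of $\mathbb{P}^2$ \cite{Or15}, and Belmans and Raedschelders obtained the analogous result for generic noncommutative quadrics \cite{BR}. For any surface $S$ with $h^{0,1}=h^{0,2}=0$, Krug and Sosna \cite{KS} showed that $\db(S)$ embeds in the derived category of the Hilbert scheme $S^{[n]}$ for $n\geq 2$. Belmans, Fu and Raedschelders \cite{BFR} used this embedding to relate $\hh^2(S)$ to Hitchin's description \cite{Hi} of the first order deformations of $S^{[n]}$.
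\medskip

\textbf{The infinitesimal question after Belmans and Raedschelders.} A fully faithful functor $\Phi:\db(X)\to\db(Y)$ induces a restriction map $\rho_\Phi:\hh^2(Y)\to\hh^2(X)$. It sends a first order deformation of $\db(Y)$ to the deformation which it induces on the subcategory. The following infinitesimal form of Orlov's problem is \cite[Question 4.1]{BR}.

\begin{ques}\label{quesBR}
Given a smooth projective variety $X$, can one find a smooth projective variety $Y$ and a fully faithful functor $\Phi:\db(X)\to\db(Y)$ for which
$$\rho_\Phi:H^1(Y,T_Y)\longrightarrow\hh^2(X)$$
is surjective?
\end{ques}

The results recalled above are evidence for a positive answer, and we know of no earlier counterexample. We will also consider the weaker question in which $Y$ is allowed to depend on the class. Call a class in $\hh^2(X)$ \emph{geometric} if it belongs to $\rho_\Phi(H^1(Y,T_Y))$ for some smooth projective $Y$ and some fully faithful $\Phi$.

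\subsection{Main results}

Our first result shows that both questions have a negative answer for every variety with a nonzero holomorphic $2$-form.

\begin{theo}\label{thmintro1} \emph{(See Theorem \ref{thmmain}).} ---
Let $X$ be a smooth projective variety. For every smooth projective variety $Y$ and every fully faithful functor $\Phi:\db(X)\to\db(Y)$ we have
$$\dim\operatorname{coker}\big(\rho_\Phi:H^1(Y,T_Y)\to\hh^2(X)\big)\ \geq\ h^{0,2}(X).$$
Moreover the geometric classes lie in a countable union of linear subspaces of $\hh^2(X)$, each of codimension at least $h^{0,2}(X)$.
\end{theo}

The bound is attained by $Y=X$ when $H^0(X,\wedge^2T_X)=0$. For abelian and hyperk\"ahler varieties, which do carry bivector fields, the next result gives the optimal bound.

\begin{theo}\label{thmintro2} \emph{(See Theorem \ref{thmcy}).} ---
In the situation of Theorem \ref{thmintro1}, suppose that $c_1(X)=0$ in $H^2(X,\R)$. Then $\rho_\Phi:H^1(Y,T_Y)\to\hh^2(X)$ has rank at most $\dim H^1(X,T_X)$.
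\end{theo}

Thus no embedding does better than the identity functor. For a K3 surface, at most $20$ of the $22$ directions of deformation can be realized on a given $Y$. In this case we also exhibit explicit classes which are not geometric (Example \ref{exk3}).

The proofs use the action of $\hh^2(X)$ on $H^*(X,\C)$ and the Hermitian form $\tr(\varphi\bar\psi)$ on the resulting operators. This form vanishes on $H^2(X,\ocal_X)$. On the other hand, the Hodge--Riemann relations make it positive on the operators coming from deformations of $Y$ which preserve an ample class. The difficulty is that Question \ref{quesBR} allows deformations which preserve no ample class. For these, positivity fails, and a nonzero class in $H^2(X,\ocal_X)$ can be geometric (Example \ref{exelliptic}). We show that every failure of positivity produces a class in $H^2(Y,\ocal_Y)$ which acts nontrivially on $H^*(X,\C)$. A dimension count then shows that these classes compensate for the directions which have been gained.

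The main obstacle is that the summand $H^*(X)\subseteq H^*(Y)$ need not be graded or stable under the Lefschetz operator. We get around it by moving the K\"ahler class with a one-parameter group of automorphisms of $H^*(Y,\C)$ and comparing the corresponding Hodge metrics uniformly (Proposition \ref{propkey}). The estimates needed for this are linear algebra versions of classical ones for variations of Hodge structure, namely the Ahlfors--Schwarz lemma and Schmid's bound for the norm of an invariant class \cite{Sc}. We were guided by their effective treatment in Sabbah--Schnell \cite{SS}.

Our results say nothing about varieties with $H^2(X,\ocal_X)=0$, nor about Orlov's original question for categories over a field.

\subsection{General conventions}

\begin{itemize}
\item Varieties are smooth, projective, connected and defined over $\C$. We write $\db(X)$ for the bounded derived category of coherent sheaves. Functors are exact and $\C$-linear.

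\item For a compact K\"ahler manifold $Y$ we write $H^*(Y)=H^*(Y,\C)$, and $L_u$ denotes the cup product with a class $u$. The \emph{Hochschild degree} of $H^{p,q}(Y)$ is $q-p$. The word \emph{degree} alone refers to the usual grading.

\item If $V$ is the complexification of a real vector space and $\varphi\in\End(V)$, then $\bar\varphi$ is the $\C$-linear endomorphism $x\mapsto\overline{\varphi(\bar x)}$.

\item Sesquilinear forms are linear in the first variable. The norm of an endomorphism of a Hermitian space is the Hilbert--Schmidt norm, $\|T\|^2=\tr(TT^*)$. It dominates the operator norm.
\end{itemize}

\section{Generalities on Hermitian Lefschetz modules}

This section consists of linear algebra. We set up a variant of the polarized Lefschetz modules of \cite{LL} and \cite{Ca} in which the Hodge structure is absorbed into a sesquilinear form. We then study how its symmetries act on direct summands.

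\subsection{Reminders on polarizations}

\begin{df}
A \emph{Hermitian Lefschetz module} is a triple $(H,S,U)$ as follows.
\begin{itemize}
\item $H=\bigoplus_k H_k$ is a finite dimensional graded complex vector space.
\item $S$ is a nondegenerate sesquilinear form on $H$ such that $S(H_k,H_l)=0$ for $k+l\neq0$, and $S(y,x)=(-1)^k\overline{S(x,y)}$ for $x\in H_k$. An endomorphism $T$ is called \emph{skew} if $S(Tx,y)+S(x,Ty)=0$ for all $x,y$.
\item $U$ is a real vector space of pairwise commuting skew endomorphisms of degree $2$.
\end{itemize}
We denote by $\eta$ the skew endomorphism acting by $k$ on $H_k$, and we set $c=2(\tr\eta^2)^{1/2}$.
\end{df}

An element $L\in U$ has the \emph{Lefschetz property} if $L^k:H_{-k}\to H_k$ is bijective for all $k\geq0$. This is an open condition, equivalent to the existence of an endomorphism $\Lambda$ of degree $-2$ with $[L,\Lambda]=\eta$. In this case $(\ad L)^2$ is a bijection from endomorphisms of degree $-2$ to endomorphisms of degree $2$, and $(\ad L)^2\Lambda=-2L$. Hence $\Lambda$ is unique and depends smoothly on $L$. By uniqueness it is skew.

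The Weyl element $w=\exp(L)\exp(-\Lambda)\exp(L)$ preserves $S$. It satisfies $w^{-1}Lw=-\Lambda$, and $w^2=(-1)^k$ on $H_k$. If $x\in H_{-k}$ is primitive, that is if $L^{k+1}x=0$, then
\begin{equation}\label{eqweyl}
w\Big(\frac{L^jx}{j!}\Big)=(-1)^j\frac{L^{k-j}x}{(k-j)!}.
\end{equation}
The symmetry of $S$ implies that $\langle x,y\rangle_L=S(x,wy)$ is a Hermitian form.

\begin{nota}
We call $L\in U$ a \emph{polarization} if it has the Lefschetz property and $\langle-,-\rangle_L$ is positive definite. The polarizations form an open subset $\Omega\subseteq U$. For $L\in\Omega$ we denote by $\|-\|_L$ the associated norm. The adjoint of $L$ is $\Lambda$. The operator $w$ is unitary, so that
\begin{equation}\label{eqcs}
|S(x,y)|\leq\|x\|_L\,\|y\|_L .
\end{equation}
\end{nota}

\begin{ex}\label{exkahler}
Let $Y$ be a compact K\"ahler manifold of dimension $n$ and set $H_k=H^{n+k}(Y)$. Let $C$ be the Weil operator, which acts by $i^{p-q}$ on $H^{p,q}(Y)$. Let $\tau$ be the antilinear algebra automorphism $x\mapsto\overline{Cx}$. For $x\in H^d(Y)$ we set
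$$S(x,y)=(-1)^{d(d-1)/2}\int_Y Cx\wedge\bar y=(-1)^{d(d-1)/2}\int_Y x\wedge\tau^{-1}y .$$
Let $U$ be the space of operators $L_u$ with $u\in H^2(Y)$ and $\tau u=u$. Explicitly,
$$u\in H^{1,1}(Y,\R)\oplus\{\gamma-\bar\gamma\ :\ \gamma\in H^{0,2}(Y)\}.$$
The sign $(-1)^{d(d-1)/2}$ changes when $d$ increases by $2$, so these operators are skew. The product of its values at $d=n-k$ and $d=n+k$ is $(-1)^k$, which gives the required symmetry of $S$. Hence $(H,S,U)$ is a Hermitian Lefschetz module.

Let $h$ be a K\"ahler class and $L=L_h$. The Lefschetz decomposition is orthogonal for $\langle-,-\rangle_L$. For a nonzero primitive $x\in H_{-k}$ and $0\leq j\leq k$, formula \eqref{eqweyl} and the Hodge--Riemann relations give
$$\langle L^jx,L^jx\rangle_L=\frac{j!}{(k-j)!}\,S(x,L^kx)>0 .$$
Therefore $L_h$ is a polarization.
\end{ex}

\subsection{Symmetries and direct summands}

We fix a Hermitian Lefschetz module $(H,S,U)$. In the following statement the idempotent $e$ is not assumed to respect the grading or to commute with $L$.

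\begin{prop}\label{propkey}
Let $L\in\Omega$, and let $a$ be a skew endomorphism of degree $0$ with $[a,U]\subseteq U$. Let $e\in\End(H)$ be an idempotent which commutes with $a$ and with $[a,L]$, and let $V$ be its image. Suppose that $[a,[a,L]]$ vanishes on $V$. Then $[a,L]$ vanishes on $V$, and $a|_V$ is diagonalizable with purely imaginary eigenvalues.
\end{prop}

We will deduce Proposition \ref{propkey} from four lemmas on the variation of the metric. Let $N\in U$ and let $L_s=L_0+sN$ move in $\Omega$. Norms and adjoints are taken with respect to $L=L_s$, and a prime denotes the derivative in $s$. We set $b=[N,\Lambda]$.

\begin{lem}\label{lemformulas}
For fixed $x,y\in H$ and $T\in\End(H)$ we have
$$\langle x,y\rangle'=-\langle x,by\rangle,\qquad b^*=b,\qquad (T^*)'=[b,T^*].$$
Moreover
$$b'=-[N,N^*],\qquad [L,N^*]=b,\qquad [L,b]=-2N,\qquad \|b\|^2=2\|N\|^2 .$$
\end{lem}

\begin{proof}
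Since $[L,N]=0$ we have $[L,b]=[N,\eta]=-2N$, that is $L'=\frac12[b,L]$. Differentiating $[L,\Lambda]=\eta$ gives $[L,\Lambda']=-b$. Applying $\ad b$ to the same relation gives $[L,\frac12[b,\Lambda]]=-b$. As $\ad L$ is injective in degree $-2$, we obtain $\Lambda'=\frac12[b,\Lambda]$. It follows that $w'=\frac12[b,w]$.

If $N\neq0$, it is a highest weight vector of weight $2$ in the $\mathfrak{sl}_2$-module $\End(H)$, and $b$ spans the zero weight space of the three-dimensional module which it generates. Hence $wbw^{-1}=-b$ and $w'=-wb$. This proves the first formula. The derivative of a Hermitian form is Hermitian, so $b^*=b$. Differentiating $\langle Tx,y\rangle=\langle x,T^*y\rangle$ gives $(T^*)'=[b,T^*]$.

Differentiating $L^*=\Lambda$ now gives $N^*+[b,\Lambda]=\frac12[b,\Lambda]$. Thus $N^*=-\frac12[b,\Lambda]=-\Lambda'$, which yields the formulas for $b'$ and $[L,N^*]$. Finally $\tr(b^2)=\tr(b[N,\Lambda])=\tr([\Lambda,b]N)=2\tr(N^*N)$.
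\end{proof}

\begin{lem}\label{lemschwarz}
Let $r>0$ and suppose that the segment $[L_0-rN,L_0+rN]$ lies in $\Omega$. Then at the point $L_0$ we have $\|N\|\leq\|b\|\leq c/r$.
\end{lem}

\begin{proof}
We may assume $N\neq0$. Set $f(s)=\|N\|^2=\tr(NN^*)$. By Lemma \ref{lemformulas},
$$f'=-\tr([b,N]N^*),\qquad f''=\|[N,N^*]\|^2+\|[b,N]\|^2 .$$
The Cauchy--Schwarz inequality gives $(f')^2\leq\|[b,N]\|^2f$, so $(\log f)''\geq\|[N,N^*]\|^2/f$. Moreover $\eta$ is self-adjoint and $\tr(\eta[N,N^*])=\tr([\eta,N]N^*)=2f$, so $\|[N,N^*]\|\geq4f/c$. Therefore
$$(\log f)''\geq16f/c^2 .$$
The function $(r^2-s^2)^2f(s)$ attains its maximum on $[-r,r]$ at an interior point $s_0$. The second derivative of its logarithm is nonpositive there, so
$$\frac{16f(s_0)}{c^2}\leq(\log f)''(s_0)\leq\frac{4(r^2+s_0^2)}{(r^2-s_0^2)^2}\leq\frac{8r^2}{(r^2-s_0^2)^2}.$$
Hence $r^4f(0)\leq c^2r^2/2$. We conclude with the identity $\|b\|^2=2f$.
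\end{proof}

A convexity statement of the following kind appears for Hodge--Lefschetz modules in \cite[Prop 3.11]{LZ}. We include a proof in our setting.

\begin{lem}\label{lemconvex}
The connected components of $\Omega$ are convex.
\end{lem}

\begin{proof}
Fix $L_0\in\Omega$ and let $K$ be the set of $L\in\Omega$ such that $[L_0,L]\subseteq\Omega$. It is open and connected, so it suffices to prove that it is closed in $\Omega$. Let $L^{(j)}\in K$ converge to $L_1\in\Omega$. Set $L^{(j)}_s=(1-s)L_0+sL^{(j)}$ and $L_s=(1-s)L_0+sL_1$. Fix $0<t<1$. We must show that $L_t\in\Omega$.

Choose $0<\epsilon<t$ with $L_\epsilon\in\Omega$. By Lemmas \ref{lemformulas} and \ref{lemschwarz}, for $x\neq0$ and $\epsilon\leq s\leq t$ we have
$$\Big|\frac{d}{ds}\log\|x\|^2_{L^{(j)}_s}\Big|\leq\frac{c}{\min(\epsilon,1-t)} .$$
The metrics of $L^{(j)}_\epsilon$ converge to that of $L_\epsilon$. Hence the metrics of $L^{(j)}_t$ stay in a compact set of positive definite forms, and after passing to a subsequence they converge to a positive definite form. The operator $\Lambda$ attached to $L_t^{(j)}$ is its adjoint, so these operators converge too, and their limit satisfies $[L_t,\Lambda]=\eta$. Thus $L_t$ has the Lefschetz property. By continuity $\langle-,-\rangle_{L_t}$ is the limit form, which is positive definite.
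\end{proof}

\begin{lem}\label{lemmid}
Let $L_0$ and $L_1$ lie in the same connected component of $\Omega$, and let $M=\frac12(L_0+L_1)$. If $x\in H$ satisfies $L_0x=L_1x$, then
$$\|x\|_M\leq\exp(c/2)\,\min\big(\|x\|_{L_0},\|x\|_{L_1}\big).$$
\end{lem}

\begin{proof}
By Lemma \ref{lemconvex} the segment $[L_0,L_1]$ lies in $\Omega$. Assume $x\neq0$, and set $N=L_1-L_0$ and $g(s)=\|x\|^2_{L_s}$. Since $Nx=0$, Lemma \ref{lemformulas} gives
$$g'=-\langle x,bx\rangle,\qquad g''=\|bx\|^2+\langle x,[N,N^*]x\rangle=\|bx\|^2+\|N^*x\|^2 .$$
Hence $gg''\geq(g')^2$ and $\log g$ is convex. By Lemma \ref{lemschwarz}, its derivative at $s=\frac12$ has absolute value at most $2c$. Therefore $\log g(0)$ and $\log g(1)$ are both at least $\log g(\frac12)-c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkey}]
Let $V'$ be the space of $y\in H$ such that $S(\ker e,y)=0$. Then $S$ restricts to a perfect pairing between $V$ and $V'$. If a skew endomorphism $T$ commutes with $e$ and vanishes on $V$, then it also vanishes on $V'$. Indeed $TH\subseteq\ker e$, so $S(x,Ty)=-S(Tx,y)=0$ for all $x\in H$ and $y\in V'$.

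Set $N_j=(\ad a)^jL\in U$. For $t\in\R$ set $g_t=\exp(ta)$ and
$$L(t)=g_tLg_t^{-1}=L+\sum_{j\geq1}\frac{t^j}{j!}N_j\ \in U .$$
The operator $g_t$ preserves $S$ and the grading. Hence $L(t)$ is a polarization, and
\begin{equation}\label{eqiso}
\|g_tx\|_{L(t)}=\|x\|_L\quad\text{for all }x\in H.
\end{equation}
All the $L(t)$ lie in the connected component $\Omega^\circ$ of $L$, which is convex by Lemma \ref{lemconvex}. For $j\geq1$ the operator $N_j$ commutes with $e$. For $j\geq2$ it vanishes on $V$, and therefore on $V'$.

We first show that $N_1$ vanishes on $V$. Fix $x\in V$ and $y\in V'$. For $t\in\R$ set
$$M=\tfrac12L+\tfrac14\big(L(t)+L(-t)\big),\qquad N=\tfrac14\big(L(t)-L(-t)\big).$$
The operator $M$ is the midpoint of $L$ and $\frac12(L(t)+L(-t))$. These two elements of $\Omega^\circ$ agree on $V+V'$. By Lemma \ref{lemmid} we have $\|x\|_M\|y\|_M\leq\exp(c)\|x\|_L\|y\|_L$. On the other hand $M\pm N=\frac12(L+L(\pm t))$ lie in $\Omega^\circ$, so $\|N\|_M\leq c$ by Lemma \ref{lemschwarz}. Since $Nx=\frac t2N_1x$, inequality \eqref{eqcs} gives
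$$\tfrac{|t|}{2}\,|S(N_1x,y)|\leq c\exp(c)\,\|x\|_L\|y\|_L .$$
The right hand side does not depend on $t$, so $S(N_1x,y)=0$. As $N_1x\in V$ and $y\in V'$ is arbitrary, we get $N_1x=0$.

It follows that $L(t)$ and $L$ agree on $V+V'$ for every $t$. Let now $M$ be their midpoint, and let $x\in V$ and $y\in V'$. Then $g_tx\in V$. By \eqref{eqcs}, Lemma \ref{lemmid} and \eqref{eqiso},
$$|S(g_tx,y)|\leq\|g_tx\|_M\|y\|_M\leq\exp(c)\,\|g_tx\|_{L(t)}\|y\|_L=\exp(c)\,\|x\|_L\|y\|_L .$$
Hence the one-parameter group $(g_t|_V)_{t\in\R}$ is bounded, which proves the last assertion.
\end{proof}

\section{Reminders on Hochschild cohomology}

We recall the action of Hochschild cohomology on singular cohomology and its behavior under fully faithful functors. We refer to \cite[Ch 5]{Hu} for Fourier--Mukai kernels. Convolution of kernels, and of a kernel with a morphism, is denoted by juxtaposition. The symbol $\circ$ denotes composition of morphisms.

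\subsection{The action on singular cohomology}\label{ssaction}

Let $X$ be a variety and let $\Sigma_X^{-1}=\Delta_*\omega_X^{-1}[-\dim X]$. We set
$$\hh^*(X)=\Ext^*_{X\times X}(\ocal_\Delta,\ocal_\Delta),\qquad \hh_*(X)=\Ext^{-*}_{X\times X}(\Sigma_X^{-1},\ocal_\Delta).$$
The first acts on the second by composition. The Hochschild--Kostant--Rosenberg isomorphisms, twisted by the square root of the Todd class, give identifications
$$\hh^*(X)\simeq\bigoplus_{p,q}H^q(X,\wedge^pT_X),\qquad \hh_*(X)\simeq\bigoplus_{p,q}H^q(X,\Omega^p_X)=H^*(X).$$
We use the following two results, in the form in which they are combined in \cite[\S2.2]{Ta}.

\begin{itemize}
\item By Calaque--Rossi--Van den Bergh \cite{CRV}, these identifications transform the action of $\hh^*(X)$ on $\hh_*(X)$ into the contraction of polyvector fields with forms.

\item Let $K\in\db(X\times Y)$ be a kernel, with right adjoint kernel $K^R$. It induces a map $K_*:\hh_*(X)\to\hh_*(Y)$ given by
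\begin{equation}\label{eqpush}
K_*(x)=\varepsilon\circ(KxK^R)\circ\nu ,
\end{equation}
where $\varepsilon:KK^R\to\ocal_\Delta$ is the counit and $\nu:\Sigma_Y^{-1}\to K\Sigma_X^{-1}K^R$ is a canonical morphism \cite[\S4.3]{CW}. By Macr\`i--Stellari \cite[Thm 1.2]{MS}, the map $K_*$ is identified with the cohomological transform $K^H:H^*(X)\to H^*(Y)$ defined by the class $\mathrm{ch}(K)\sqrt{\mathrm{td}(X\times Y)}$. In particular it is defined over $\Q$ and preserves the Hochschild degree.
\end{itemize}

\begin{nota}
We denote the action in degree $2$ by $\mu:\hh^2(X)\to\End(H^*(X))$. Its values are operators of Hochschild degree $2$. The summand $H^2(X,\ocal_X)=H^{0,2}(X)$ acts by cup product. The summand $H^1(X,T_X)$ acts by derivations of the algebra $H^*(X)$ of Hodge type $(-1,1)$.
\end{nota}

\begin{rema}
The twist by the Todd class does not affect the inclusion $H^1(X,T_X)\subseteq\hh^2(X)$. Indeed it modifies a class $\xi$ by a multiple of the contraction of $\xi$ with $c_1(X)$. This contraction is the obstruction to extending $\omega_X$ to the deformation defined by $\xi$, so it vanishes.
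\end{rema}

\begin{lem}\label{lemintertwine}
Let $K\in\db(X\times Y)$. Suppose that $u\in\hh^2(X)$ and $v\in\hh^2(Y)$ satisfy $Ku=vK$ in $\Ext^2(K,K)$. Then $K^H\mu(u)=\mu(v)K^H$.
\end{lem}

\begin{proof}
By the interchange law we have $\varepsilon\circ(KuK^R)=\varepsilon\circ(vKK^R)=v\circ\varepsilon$. Formula \eqref{eqpush} then gives $K_*(u\circ x)=v\circ K_*(x)$.
\end{proof}

\subsection{Fully faithful functors}

Let $\Phi:\db(X)\to\db(Y)$ be fully faithful. By \cite{Or97} it has a kernel $P$, and the unit $\theta:\ocal_\Delta\to P^RP$ is an isomorphism. Hence $u\mapsto Pu$ is a bijection $\hh^*(X)\to\Ext^*(P,P)$. The restriction map $\rho_\Phi:\hh^*(Y)\to\hh^*(X)$ is characterized by
$$P\rho_\Phi(v)=vP$$
(see \cite[Rem 2.3]{MR}). The following statement is standard; compare \cite[\S6]{AT}.

\begin{prop}\label{propproj}
The operator $e=P^H(P^R)^H$ is an idempotent of $H^*(Y)$ which is defined over $\Q$ and preserves the Hochschild degree. The map $P^H$ identifies $H^*(X)$ with the image of $e$. For every $v\in\hh^2(Y)$, the operator $\mu(v)$ commutes with $e$, and its restriction to $H^*(X)$ is $\mu(\rho_\Phi(v))$.
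\end{prop}

\begin{proof}
The first two assertions follow from $(P^R)^HP^H=\mathrm{id}$. Set $u=\rho_\Phi(v)$. We have
$$(P^RvP)\circ\theta=(P^RPu)\circ\theta=\theta\circ u=(uP^RP)\circ\theta .$$
The map $f\mapsto(fP)\circ\theta$ is the adjunction bijection $\Ext^2(P^R,P^R)\to\Ext^2(\ocal_\Delta,P^RP)$. Hence $P^Rv=uP^R$. Applying Lemma \ref{lemintertwine} to $P$ and to $P^R$, we get $\mu(v)P^H=P^H\mu(u)$ and $(P^R)^H\mu(v)=\mu(u)(P^R)^H$. This proves the last assertion.
\end{proof}

\section{Positivity and geometric classes}

We first apply Proposition \ref{propkey} to derivations of the cohomology algebra of a K\"ahler manifold. We then prove the two main theorems, and we end with explicit examples on K3 surfaces.

\subsection{Derivations of the cohomology algebra}

\begin{nota}\label{notasetup}
Let $Y$ be a compact K\"ahler manifold with K\"ahler class $h$. Let $e$ be a real idempotent of $H^*(Y)$ which preserves the Hochschild degree and commutes with $L_\gamma$ for every $\gamma\in H^{0,2}(Y)$. Let $V$ be its image, and let $\End^2(V)$ be the space of endomorphisms of $V$ of Hochschild degree $2$. It carries the Hermitian form
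$$Q(\varphi,\psi)=\tr_V(\varphi\bar\psi).$$
Since $\varphi^2$ and $\bar\varphi^2$ are nilpotent, we have
\begin{equation}\label{eqtrace}
\tr_V\big((\varphi-\bar\varphi)^2\big)=-2\,Q(\varphi,\varphi).
\end{equation}
We consider two subspaces of $\End^2(V)$.
\begin{itemize}
\item The space $\afr$ of operators $L_\gamma|_V$ with $\gamma\in H^{0,2}(Y)$. The elements of $\afr+\bar\afr$ commute with each other.
\item The space $\dfr$ of operators $\xi|_V$, where $\xi$ is a derivation of $H^*(Y)$ of type $(-1,1)$ which commutes with $e$.
\end{itemize}
For $\varphi=\xi|_V\in\dfr$ we have $\xi h\in H^{0,2}(Y)$, and we set
$$\delta\varphi=L_{\xi h}|_V=[\varphi,\,eL_h|_V].$$
The second expression shows that $\delta:\dfr\to\afr$ is a well defined linear map.
\end{nota}

\begin{prop}\label{proppos}
In the situation of Notation \ref{notasetup}, the following assertions hold.
\begin{enumerate}
\item We have $Q(\dfr+\afr,\afr)=0$.
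\item Let $\varphi\in\dfr$ be nonzero, and suppose that $\delta\varphi$ commutes with $\varphi$ and $\bar\varphi$. Then $Q(\varphi,\varphi)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The operators $\xi L_{\bar\gamma}$ and $L_{\gamma'}L_{\bar\gamma}$ raise the degree in $H^*(Y)$. They are therefore nilpotent, and so are their restrictions to $V$. This proves (1).

For (2), write $\varphi=\xi|_V$ and set $a=\xi-\bar\xi$. We use the Hermitian Lefschetz module of Example \ref{exkahler}. Since $\xi$ has type $(-1,1)$, we have $\tau\xi\tau^{-1}=-\bar\xi$ and $\tau\bar\xi\tau^{-1}=-\xi$. Thus $a$ is a derivation of degree $0$ which commutes with $\tau$. It vanishes on the top degree cohomology for reasons of type. Hence $a$ is skew, and the formula $[a,L_u]=L_{au}$ shows that $[a,U]\subseteq U$.

Set $\gamma=\xi h$. Since $e$ is real, it commutes with $a$ and with $[a,L_h]=L_\gamma-L_{\bar\gamma}$. By hypothesis and by conjugation,
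$$[a,[a,L_h]]|_V=[\varphi-\bar\varphi,\ \delta\varphi-\overline{\delta\varphi}]=0 .$$
By Proposition \ref{propkey}, the operator $a|_V=\varphi-\bar\varphi$ is diagonalizable with purely imaginary eigenvalues. It is nonzero, because $\varphi$ and $\bar\varphi$ have different Hochschild degrees. Hence its square has negative trace, and we conclude by \eqref{eqtrace}.
\end{proof}

\begin{cor}\label{corcodim}
In the situation of Notation \ref{notasetup}, let $\hfr\subseteq\End^2(V)$ be a subspace containing $\afr$. Let $\bfr\subseteq\hfr$ be a subspace which satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The elements of $\bfr+\bar\bfr$ commute with each other.
\item[(b)] The form $Q$ is negative definite on $\bfr$.
\end{enumerate}
Then $\dfr\cap\hfr$ has codimension at least $\dim\bfr$ in $\hfr$.
\end{cor}

\begin{proof}
In case (a) the form $Q$ vanishes on $\bfr$, because a product of commuting nilpotent operators is nilpotent. In case (b) we have $\afr\cap\bfr=0$ by Proposition \ref{proppos}(1). So in both cases $Q$ is nonpositive on $\bfr$, and the elements of $\afr\cap\bfr$ commute with those of $\afr+\bar\afr+\bfr+\bar\bfr$.

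Set $J=\dfr\cap(\afr+\bfr)$. Let $\varphi\in J$ and write $\varphi=\alpha+\beta$ with $\alpha\in\afr$ and $\beta\in\bfr$. By Proposition \ref{proppos}(1),
$$Q(\varphi,\varphi)=Q(\varphi-\alpha,\varphi-\alpha)=Q(\beta,\beta)\leq0 .$$
If $\delta\varphi\in\afr\cap\bfr$, then $\delta\varphi$ commutes with $\varphi$ and $\bar\varphi$, so $\varphi=0$ by Proposition \ref{proppos}(2). Thus $\delta$ induces an injection $J\to\afr/(\afr\cap\bfr)$, and $\dim J\leq\dim(\afr+\bfr)-\dim\bfr$. The subspaces $\dfr\cap\hfr$ and $\afr+\bfr$ of $\hfr$ intersect in $J$. Therefore
$$\dim\hfr\geq\dim(\dfr\cap\hfr)+\dim(\afr+\bfr)-\dim J\geq\dim(\dfr\cap\hfr)+\dim\bfr .$$
\end{proof}

\subsection{Geometric classes}

Let $X$ be a variety and set $\hfr_X=\mu(\hh^2(X))\subseteq\End(H^*(X))$.

\begin{const}\label{constE}
Let $\Phi:\db(X)\to\db(Y)$ be a fully faithful functor. The idempotent $e$ of Proposition \ref{propproj} satisfies the conditions of Notation \ref{notasetup}. We identify $V$ with $H^*(X)$, compatibly with the rational structures and the Hochschild degrees. In particular $Q$ depends only on $X$. By Proposition \ref{propproj} we have
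$$\afr=\mu\rho_\Phi\big(H^2(Y,\ocal_Y)\big)\subseteq\hfr_X,\qquad \mu\rho_\Phi\big(H^1(Y,T_Y)\big)\subseteq\dfr .$$
We set $E_\Phi=\mu^{-1}(\dfr)\subseteq\hh^2(X)$. This subspace contains $\rho_\Phi(H^1(Y,T_Y))$, and its codimension equals that of $\dfr\cap\hfr_X$ in $\hfr_X$.
\end{const}

\begin{theo}\label{thmmain}
Let $X$ be a variety. For every variety $Y$ and every fully faithful functor $\Phi:\db(X)\to\db(Y)$, the subspace $E_\Phi$ has codimension at least $h^{0,2}(X)$ in $\hh^2(X)$. As $Y$ and $\Phi$ vary, only countably many subspaces $E_\Phi$ occur.

In particular, if $H^2(X,\ocal_X)\neq0$, then Question \ref{quesBR} has a negative answer for $X$, and a very general class in $\hh^2(X)$ is not geometric.
\end{theo}

\begin{proof}
Let $\bfr\subseteq\hfr_X$ be the space of cup products with classes in $H^{0,2}(X)$. Evaluation at $1\in H^0(X)$ shows that it has dimension $h^{0,2}(X)$. It satisfies condition (a) of Corollary \ref{corcodim}, which gives the first assertion.

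Let $\gfr$ be the $\Q$-vector space of degree $0$ derivations of $H^*(Y,\Q)$ which commute with $e$. Let $\gfr_\Phi\subseteq\End(H^*(X,\Q))$ be its image under restriction. The product of $H^*(Y)$ and the idempotent $e$ respect the Hochschild degree. Hence $\gfr\otimes\C$ is graded by the Hochschild degree, and restriction respects this grading. A derivation of degree $0$ has Hochschild degree $2$ exactly when it has type $(-1,1)$. Therefore
$$\dfr=(\gfr_\Phi\otimes\C)\cap\End^2(V)\qquad\text{and}\qquad E_\Phi=\mu^{-1}(\gfr_\Phi\otimes\C).$$
The $\Q$-vector space $\End(H^*(X,\Q))$ has only countably many subspaces, which gives the second assertion.
\end{proof}

The next example shows that the geometric classes need not avoid $H^2(X,\ocal_X)$, although this summand is the source of the bound.

\begin{ex}\label{exelliptic}
Let $X=Y=A\times B$ be a product of elliptic curves, and let $\Phi$ be the Fourier--Mukai transform along $A$ given by the Poincar\'e bundle. Then $\rho_\Phi$ is an algebra automorphism of $\hh^*(A)\otimes\hh^*(B)$ which exchanges the lines $H^0(A,T_A)$ and $H^1(A,\ocal_A)$ and fixes $\hh^*(B)$. It therefore sends the line
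$$H^0(A,T_A)\otimes H^1(B,\ocal_B)\subseteq H^1(Y,T_Y)$$
onto $H^2(X,\ocal_X)$. In particular the commutation hypothesis in Proposition \ref{proppos}(2) cannot be removed.
\end{ex}

We now turn to our second main result, which uses condition (b) of Corollary \ref{corcodim}.

\begin{theo}\label{thmcy}
Let $X$ be a variety with $c_1(X)=0$ in $H^2(X,\R)$. For every variety $Y$ and every fully faithful functor $\Phi:\db(X)\to\db(Y)$ we have $\dim E_\Phi\leq\dim H^1(X,T_X)$.
\end{theo}

Theorem \ref{thmcy} follows from the next lemma, which involves $X$ alone.

\begin{lem}\label{lemneg}
Suppose that $c_1(X)=0$ in $H^2(X,\R)$ and set $m=h^{0,2}(X)$. Then $H^0(X,\wedge^2T_X)$ has dimension $m$, and $\hfr_X$ contains a subspace of dimension $2m$ on which $Q$ is negative definite.
\end{lem}

\begin{proof}
By Yau's theorem \cite{Ya} there is a Ricci-flat K\"ahler form $\omega$ on $X$. Set $L=L_{[\omega]}$ and $\ell=\ad L$. For $\pi\in H^0(X,\wedge^2T_X)$, let $\xi_\pi\in H^1(X,T_X)$ be the contraction of $\pi$ with $\omega$. Let $\gamma_\pi\in H^{0,2}(X)$ be the contraction of $\xi_\pi$ with $\omega$. The Leibniz rule for contractions shows that, up to nonzero constants which we absorb in $\xi_\pi$ and $\gamma_\pi$,
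$$\ell\mu(\pi)=\mu(\xi_\pi),\qquad \ell^2\mu(\pi)=L_{\gamma_\pi}.$$
In a unitary frame at a point, $\pi\mapsto\gamma_\pi$ sends $\partial_j\wedge\partial_k$ to a fixed nonzero multiple of $d\bar z_j\wedge d\bar z_k$. It is thus induced by a parallel isomorphism of bundles. By Bochner's principle, the holomorphic tensor fields on $X$ are exactly the parallel ones (see \cite{Be}). Applying this to bivector fields and to $2$-forms, we find that $\pi\mapsto\gamma_\pi$ is an isomorphism $H^0(X,\wedge^2T_X)\to H^{0,2}(X)$.

Set $\sfr=\mu(H^0(X,\wedge^2T_X))$. Then $\sfr$, $\ell\sfr$ and $\ell^2\sfr$ are subspaces of $\hfr_X$ of dimension $m$. They consist of operators of degree $-2$, $0$ and $2$ respectively.

We claim that $Q$ is negative definite on $\ell\sfr$. Let $\psi=\mu(\pi)$ be nonzero and set $N=L_{\gamma_\pi-\bar\gamma_\pi}=\ell^2(\psi-\bar\psi)$. This is a nonzero element of the space $U$ of Example \ref{exkahler} for $X$. By Lemma \ref{lemformulas} we have $\ell N^*=b$ and $\ell^2N^*=-2N$. Since $\ell^2$ is injective in degree $-2$, we get $\psi-\bar\psi=-\frac12N^*$ and $\ell\psi-\overline{\ell\psi}=-\frac12b$. By \eqref{eqtrace},
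$$Q(\ell\psi,\ell\psi)=-\tfrac18\tr(b^2)=-\tfrac14\|N\|^2<0,$$
which proves the claim.

Two operators are $Q$-orthogonal unless their degrees add up to zero. Moreover $Q(\psi,\ell^2\psi)=-Q(\ell\psi,\ell\psi)$, because $L$ is real. Hence for nonzero $\psi\in\sfr$ the operator $\psi-\ell^2\psi$ is orthogonal to $\ell\sfr$, and
$$Q(\psi-\ell^2\psi,\psi-\ell^2\psi)=2\,Q(\ell\psi,\ell\psi)<0 .$$
The subspace $\ell\sfr\oplus(1-\ell^2)\sfr$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcy}]
By Lemma \ref{lemneg} and Corollary \ref{corcodim}, the subspace $E_\Phi$ has codimension at least $2m$. By the same lemma, $\dim\hh^2(X)=\dim H^1(X,T_X)+2m$.
\end{proof}

\begin{rema}
The bounds on the rank of $H^1(Y,T_Y)\to\hh^2(X)$ hold over any algebraically closed field of characteristic zero, the hypothesis of Theorem \ref{thmcy} being that $\omega_X$ is numerically trivial. Indeed $X$, $Y$ and the kernel of $\Phi$ are defined over a finitely generated subfield, which embeds in $\C$, and the rank is invariant under field extension.
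\end{rema}

\subsection{K3 surfaces}

Let $X$ be a projective K3 surface. We endow $H^*(X,\Q)=H^0\oplus H^2\oplus H^4$ with the Mukai pairing, for which $(r,D,s)$ has square $D^2-2rs$. Let $\sigma$ be a holomorphic $2$-form such that $\sigma\bar\sigma$ is the class $\pt$ of a point. Under the identifications of \S\ref{ssaction}, define $\beta\in H^2(X,\ocal_X)$ and $\pi\in H^0(X,\wedge^2T_X)$ by $\mu(\beta)(1)=\bar\sigma$ and $\mu(\pi)(\sigma)=1$. These two operators commute, so they are given by
\begin{equation}\label{eqk3}
\mu(\beta):\ 1\mapsto\bar\sigma,\ \ \sigma\mapsto\pt,\qquad\qquad \mu(\pi):\ \sigma\mapsto1,\ \ \pt\mapsto\bar\sigma,
\end{equation}
and by zero on the other Hodge summands. They are skew for the Mukai pairing, as are the derivations coming from $H^1(X,T_X)$. Evaluation at $\sigma$ shows that $\mu$ is injective.

\begin{prop}\label{propk3}
Let $u\in\hh^2(X)$ be a nonzero geometric class and set $\varphi=\mu(u)$. If $Q(\varphi,\varphi)\leq0$, then $\varphi$ annihilates a nonzero isotropic vector of $H^0(X,\Q)\oplus\mathrm{NS}(X)_\Q\oplus H^4(X,\Q)$.
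\end{prop}

\begin{proof}
Choose $Y$ and $\Phi$ realizing $u$, so that $\varphi\in\dfr$ in Construction \ref{constE}. By Proposition \ref{proppos}(2) we have $\delta\varphi\neq0$, hence $\afr\neq0$.

Consider the operators $L_z|_V$, where $z\in H^2(Y,\Q)$ is such that $L_z$ commutes with $e$. Let $\wfr\subseteq\End(H^*(X,\Q))$ consist of those which are skew for the Mukai pairing. It is a space of commuting nilpotent operators. Its complexification is graded by the Hochschild degree, contains $\afr$, and is stable under $\ad\varphi$.

Let $k\geq1$ be maximal such that $W=\wfr^kH^*(X,\Q)$ is nonzero. Then $W\subseteq\wfr H^*(X,\Q)$ and $\wfr W=0$, so $W$ is totally isotropic. The space $W\otimes\C$ is graded by the Hochschild degree and stable under $\varphi$. If it contained one of $\sigma$ and $\bar\sigma$ it would contain both, which contradicts isotropy. Hence it lies in Hochschild degree $0$, and $W\subseteq H^0\oplus\mathrm{NS}(X)_\Q\oplus H^4$. Since $\varphi$ has Hochschild degree $2$ and preserves $W\otimes\C$, it annihilates $W$.
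\end{proof}

\begin{ex}\label{exk3}
Suppose that $X$ has Picard number one. Let $\lambda\in\C\setminus\Q$ satisfy $\operatorname{Re}\lambda\leq0$, for instance $\lambda=i$. We claim that the class $\beta+\lambda\pi$ is not geometric.

Let $\varphi=\mu(\beta+\lambda\pi)$. By \eqref{eqk3} we have $Q(\varphi,\varphi)=4\operatorname{Re}\lambda\leq0$, and $\varphi(r,D,s)=(r+\lambda s)\bar\sigma$ for $D\in\mathrm{NS}(X)_\Q$. A rational vector $(r,D,s)$ annihilated by $\varphi$ therefore has $r=s=0$. If it is also isotropic, then $D^2=0$, and so $D=0$. The claim follows from Proposition \ref{propk3}.
\end{ex}

\begin{small}
\begin{thebibliography}{BFR}

\bibitem[AT]{AT} N. Addington and R. Thomas, \emph{Hodge theory and derived categories of cubic fourfolds}, Duke Math. J. 163 (2014).

\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

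\bibitem[BFR]{BFR} P. Belmans, L. Fu and T. Raedschelders, \emph{Hilbert squares: derived categories and deformations}, Selecta Math. 25 (2019), article 37.

\bibitem[BR]{BR} P. Belmans and T. Raedschelders, \emph{Derived categories of noncommutative quadrics and Hilbert squares}, Int. Math. Res. Not. 2020, no. 19, 6042--6069; arXiv:1605.02795.

\bibitem[CRV]{CRV} D. Calaque, C. A. Rossi and M. Van den Bergh, \emph{C\u{a}ld\u{a}raru's conjecture and Tsygan's formality}, Ann. of Math. 176 (2012).

\bibitem[CW]{CW} A. C\u{a}ld\u{a}raru and S. Willerton, \emph{The Mukai pairing, I: a categorical approach}, New York J. Math. 16 (2010); arXiv:0707.2052.

\bibitem[Ca]{Ca} E. Cattani, \emph{Mixed Lefschetz theorems and Hodge--Riemann bilinear relations}, Int. Math. Res. Not. 2008; arXiv:0707.1352.

\bibitem[Hi]{Hi} N. Hitchin, \emph{Deformations of holomorphic Poisson manifolds}, Mosc. Math. J. 12 (2012).

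\bibitem[Hu]{Hu} D. Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[KS]{KS} A. Krug and P. Sosna, \emph{On the derived category of the Hilbert scheme of points on an Enriques surface}, Selecta Math. 21 (2015).

\bibitem[LZ]{LZ} E. Li and W. Zheng, \emph{Hodge--Riemann relations for nef bundles}, arXiv:2610.37650.

\bibitem[LL]{LL} E. Looijenga and V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).

\bibitem[LV]{LV} W. Lowen and M. Van den Bergh, \emph{Hochschild cohomology of abelian categories and ringed spaces}, Adv. Math. 198 (2005).

\bibitem[MS]{MS} E. Macr\`i and P. Stellari, \emph{Infinitesimal derived Torelli theorem for K3 surfaces}, with an appendix by S. Mehrotra, Int. Math. Res. Not. 2009; arXiv:0804.2552.

\bibitem[MR]{MR} C. Meachan and T. Raedschelders, \emph{Hochschild cohomology and deformations of $\mathbb{P}$-functors}, arXiv:1909.07758.

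\bibitem[Or97]{Or97} D. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997).

\bibitem[Or15]{Or15} D. Orlov, \emph{Geometric realizations of quiver algebras}, Proc. Steklov Inst. Math. 290 (2015).

\bibitem[Or16]{Or16} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem[SS]{SS} C. Sabbah and C. Schnell, \emph{Degenerating complex variations of Hodge structure in dimension one}, arXiv:2206.08166.

\bibitem[Sc]{Sc} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem[Ta]{Ta} L. Taelman, \emph{Derived equivalences of hyperk\"ahler varieties}, Geom. Topol. 27 (2023); arXiv:1906.08081.

\bibitem[To]{To} Y. Toda, \emph{Deformations and Fourier--Mukai transforms}, J. Differential Geom. 81 (2009).

\bibitem[Ya]{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

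\end{thebibliography}
\end{small}

\end{document}
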